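\documentclass[aps,prd,onecolumn,nofootinbib,amssymb]{revtex4}
\usepackage{bm,amsmath,amssymb,amsfonts}

\begin{document}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\e{{\rm e}}
\def\cA{{\cal A}}
\def\cC{{\cal C}}
\def\cE{{\cal E}}
\def\cG{{\cal G}}
\def\cL{{\cal L}}
\def\cP{{\cal P}}
\def\cR{{\cal R}}

\title{Covariant finite gravity with the Einstein limit and its FRW cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a local, diffeomorphism invariant theory of gravity with a preferred
foliation, in which the shear of the leaves is promoted to an independent field subject
to the Einstein constraints. The energy is non-negative, and only transverse traceless
modes propagate: the graviton and one gapped partner. At low energies the field equations
reduce to those of nonlinear General Relativity, and the FRW cosmology is exactly the
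Einstein one. For every even dynamical exponent $z\geq 10$, we prove that all Feynman
graphs around flat space, taken with an infrared cutoff, are finite in analytic
regularization. No counterterm is needed at any loop order, although the theory contains
instantaneous interactions.
\end{abstract}

\maketitle

When General Relativity is expanded around flat space, the degree of divergence of its
Feynman graphs grows with the number of loops. Terms quadratic in the curvature stop this
growth, but they contain four time derivatives and introduce a ghost \cite{Stelle}.
Ho\v{r}ava \cite{Horava} proposed to raise only the number of spatial derivatives, so that
frequencies grow as $k^z$ at large spatial momentum $k=|\bm{k}|$. This requires a preferred
foliation and in general produces a scalar graviton. Nojiri and Odintsov \cite{NO} set a more
demanding goal: a diffeomorphism invariant action which is (super-)renormalizable,
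propagates only transverse modes, and gives Einstein gravity in the infrared. They coupled
the curvature to a fluid and argued for renormalizability by power counting.

To our knowledge this goal has not been reached. The fluid coupling was found to leave the
tensor propagator unimproved \cite{KNO}, and the model built to repair this has a ghost
\cite{CKOT}. Projectable Ho\v{r}ava gravity, which has a covariant form \cite{CMR}, is
renormalizable to all orders \cite{BBHSS}. However, its scalar graviton makes flat space
unstable, and its low-energy limit is at best General Relativity with dust \cite{MRS}.
The non-projectable theory \cite{BPS} has a stable flat space but keeps the scalar, and its
instantaneous propagators obstruct the standard proof of renormalizability. A proof is
proposed in \cite{BBD}, while \cite{Blas} lists questions that remain. The versions without
the scalar \cite{HMT,BRS} also have instantaneous propagators. Finite theories are known
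\cite{MR}, but their actions are nonlocal in both time and space.

In this note we give a local covariant action, with a mass scale $M$ and an even exponent
$z\geq10$, which has the following properties.
(i) At energies far below $M$ the field equations are the nonlinear Einstein equations.
(ii) The energy of every complete asymptotically flat vacuum solution is non-negative.
(iii) Only transverse traceless (TT) modes propagate, namely the graviton and a partner
whose frequency exceeds $M$.
(iv) Perturbation theory around flat space is ultraviolet finite to all orders.
(v) The FRW and static spherically symmetric solutions of General Relativity are exact
solutions.
Thus renormalizability is strengthened to finiteness, without an instability or a
massless scalar. The price is the heavy partner and the large value of $z$.

The idea is to take the phase space of General Relativity as the configuration space of the
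new theory. The symplectic form then acts as a magnetic field, and Einstein gravity is the
motion in the lowest Landau level. Such kinetic terms on phase space are familiar in quantum
mechanics \cite{DK,DJT}, and Klauder used them in gravity as a regulator to be removed
\cite{Klauder}. We keep them as physical terms. We also use mixed derivative kinetic terms
\cite{PS,CGS}, Ho\v{r}ava's detailed balance with its relation to stochastic dynamics
\cite{MSR,ZJ,OR}, and the absence of one-loop logarithms in odd dimensions, which is also
exploited in \cite{MR}. The new elements are the action and the proof of (iv).

We begin with the fields. Let $\phi$ be a scalar with timelike gradient, and put
$N=(-\partial_\mu\phi\,\partial^\mu\phi)^{-1/2}$ and $n_\mu=-N\partial_\mu\phi$. The leaves of
constant $\phi$ have metric $\gamma_{ij}$, covariant derivative $D_i$, Laplacian $\Delta$,
scalar curvature $\cR$ and Cotton tensor
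$C_{ij}=\epsilon_i{}^{kl}D_k(\cR_{lj}-\frac14\gamma_{lj}\cR)$. Their extrinsic curvature has
trace $K$ and traceless part $\sigma_{ij}$. We introduce a symmetric traceless tensor
$\chi_{ij}$ on the leaves, and a vector $u^\mu$ with $u^\mu\partial_\mu\phi=1$, which takes
the place of the flow of the fluid. We write $q=(\gamma_{ij},\chi_{ij})$ and
$\chi^2=\chi_{ij}\chi^{ij}$. For a pair of symmetric tensors $v=(f_{ij},b_{ij})$, let
$\delta_v$ be the variation of $q$ along $v$, and let $\hat f$ be the traceless part of $f$.
We define
\begin{align}
T(v)&=\int d^3x\sqrt\gamma\left(\tfrac14 D_k\hat f_{ij}D^k\hat f^{ij}+b_{ij}b^{ij}\right),
\qquad \cC=\left(\cR-\chi^2,\ D^j\chi_{ij},\ \chi^i{}_i\right), \label{TC}\\
W&=\frac{1}{2M^{z-1}}\int d^3x\sqrt\gamma\left[C^{ij}(-\Delta)^{z/2-2}C_{ij}
+\chi^{ij}(-\Delta)^{z/2}\chi_{ij}\right]. \label{W}
\end{align}
The action is $S=S_0+S_1$, where
\begin{align}
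S_0&=\frac1{2\kappa^2}\int d^4x\sqrt{-g}\left\{R-(\sigma_{ij}-\chi_{ij})(\sigma^{ij}-\chi^{ij})
+\tfrac23(K-\theta)^2+B^iD_i\theta\right\}, \label{S0}\\
S_1&=\frac{1}{2\kappa^2M^2}\int d\phi\left\{T(\cL_uq)+T(v)-2\delta_vW
+\int d^3x\sqrt\gamma\,\mu\cdot\delta_v\cC\right\}. \label{S1}
\end{align}
Here $\cL_u$ is the Lie derivative, and $\theta$, $B^i$, $v$ and $\mu$ are auxiliary fields.
The $K^2$ term corresponds to the kinetic conformal point of \cite{BRS}. Since
$d\phi\,d^3x\sqrt\gamma=d^4x\sqrt{-g}/N$, the action is the integral of a local scalar and is
invariant under all diffeomorphisms. The only structures that break Lorentz invariance are
the values of $\phi$ and $u^\mu$.

In the gauge $\phi=t$ we have $u=\partial_t-U^i\partial_i$ with $U^i$ arbitrary. Then $S_1$
contains neither the lapse $N$ nor the shift $N^i$, and up to boundary terms
\be
\label{ADM}
2\kappa^2S_0=\int dt\,d^3x\sqrt\gamma\left[\chi^{ij}(\dot\gamma_{ij}-2D_iN_j)
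+N\left(\cR-\chi^2-\tfrac43\theta K+\tfrac23\theta^2+B^iD_i\theta\right)\right].
\ee
Until we turn to cosmology, we take the leaves asymptotically flat, with $N\to1$ and
$\theta\to0$. The equation of $B^i$ gives $\theta=0$, and that of $\theta$ only fixes the
divergence of $NB^i$. The lapse and the shift then impose $\cC=0$. These are the Einstein
constraints for maximal slicing, and they receive no correction from $S_1$.

At low energies $S_1$ drops out, because after the elimination of $v$ and $\mu$ all its terms
carry inverse powers of $M$. What remains is the ADM action for $\gamma_{ij}$ and
$\pi^{ij}=\sqrt\gamma\chi^{ij}$, with a multiplier $\beta$ for the condition $\pi^i{}_i=0$.
The multiplier adds $\beta\gamma_{ij}$ to $\dot\gamma_{ij}$ and $-\beta\pi^{ij}$ to
$\dot\pi^{ij}$. On the constraint surface this adds $2\sqrt\gamma(\Delta-\chi^2)\beta$ to the
time derivative of $\sqrt\gamma(\chi^2-\cR)$, which the Einstein evolution preserves. Hence
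$(\Delta-\chi^2)\beta=0$, and $\beta=0$ by the maximum principle. We obtain exactly the Einstein
equations in maximal slicing, which is (i).

We next compute the energy at finite $M$. The multiplier $\mu$ imposes $\delta_v\cC=0$, and
stationarity under a rescaling of $v$ gives $\delta_vW=T(v)$. The last three terms in the
braces of (\ref{S1}) therefore equal $-T(v)$. By the equation of $U^i$, the first term
contributes $T(\cL_uq)$ to the energy. The action (\ref{ADM}) contributes only its surface term,
so the conserved energy is
\be
\label{energy}
E=M_{\rm ADM}+\frac{T(\cL_uq)+T(v)}{2\kappa^2M^2}\ .
\ee
A complete asymptotically flat three-manifold with $\cR\geq0$ has $M_{\rm ADM}\geq0$, with
equality only for Euclidean space \cite{SY}. Since $\cR=\chi^2$, this proves (ii).

To find the modes near flat space, we solve the constraints by the conformal method
\cite{York}. We fix the spatial coordinates and define $\tilde\pi$ and $p$ by
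\be
\label{coord}
\gamma_{ij}=\e^{2\psi}(\delta_{ij}+h_{ij})\ ,\qquad
\tilde\pi^{ij}=\sqrt\gamma\,\e^{2\psi}\chi^{ij}=p^{ij}+\tilde\pi_\perp^{ij}\ .
\ee
Here $h$ and $p$ are TT with respect to $\delta_{ij}$, and $\tilde\pi_\perp$ is orthogonal to
such tensors. The linear part of $\cC$ is
$(-4\partial^2\psi,\ \partial_j\tilde\pi^{ij},\ \tilde\pi^{ii})$, so $\cC=0$ determines $\psi$ and
$\tilde\pi_\perp$ order by order. Thus $X=(h,p)$ are coordinates on the reduced phase space
$\cP$ of General Relativity. They are canonical, because
\be
\cA\equiv\int d^3x\sqrt\gamma\,\chi^{ij}\delta\gamma_{ij}=\int d^3x\,p^{ij}\delta h_{ij}\ .
\ee
We put $\cE=2\kappa^2M_{\rm ADM}=-4\int d^3x\,\partial^2\psi$. By the first constraint, $-\cE$
is the integral of the nonlinear part of $\cR-\chi^2$.

The elimination of $U^i$ turns $T$ into a metric on $\cP$,
$\cG(\delta X,\delta X)=\min_UT(\delta q-\cL_Uq)$. Since $W$ is invariant under spatial
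diffeomorphisms, the elimination of $v$ and $\mu$ gives $-\cG^{-1}(dW,dW)$. Hence
\be
\label{red}
2\kappa^2S=\int dt\left\{\cA(\dot X)-\cE
+\frac1{M^2}\left[\cG(\dot X,\dot X)-\cG^{-1}(dW,dW)\right]\right\}.
\ee
For each polarization, with $\xi=kh/2$ and $\Omega=k^z/M^{z-1}$, we have
$W=\frac12\Omega(\xi^2+p^2)$ at quadratic order, and the Lagrangian is
\be
\frac2k\,p\,\dot\xi+\frac1{M^2}\left[\dot\xi^2+\dot p^2-(M^2+\Omega^2)(\xi^2+p^2)\right].
\ee
This is a planar oscillator in a magnetic field $M^2/k$. Its frequencies are
\be
\label{disp}
\omega_\pm=\sqrt{M^2+\Omega^2+\frac{M^4}{4k^2}}\pm\frac{M^2}{2k}>0\ .
\ee
The lower branch is the graviton, with $\omega_-=k-k^3/M^2+\cdots$, and the upper one satisfies
$\omega_+>M$. The metric $\cG$ is positive at $X=0$, and (\ref{red}) contains only TT fields,
so no further mode appears at any order of the expansion. This proves (iii).

We now quantize (\ref{red}), setting $M=1$ and $\lambda=2\kappa^2$. With $P$ conjugate to $X$, the
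classical Hamiltonian is $\frac14\cG^{-1}(P-\cA,P-\cA)+\cG^{-1}(dW,dW)+\cE$. We use the
Liouville measure of $\cP$, which is flat in $X$, put $P=-i\eta$ with
$\eta=\lambda\,\delta/\delta X$, and choose the ordering
\be
\label{H}
\hat H=\tfrac14\,Q^\dagger\cG^{-1}Q+\cE\ ,\qquad Q=\eta-i\cA+2\,dW\ .
\ee
This ordering is part of the definition of the theory. It makes $\hat H$ formally Hermitian,
non-negative, and independent of the coordinates on $\cP$. The correlation functions of $X$ are
unchanged by the similarity transformation
\be
\label{Hp}
\hat H'=\e^{2W/\lambda}\hat H\,\e^{-2W/\lambda}
=\tfrac14\left(-\eta+i\cA+4\,dW\right)\cG^{-1}\left(\eta-i\cA\right)+\cE\ .
\ee
The absence of $dW$ from the right-hand factor will be essential.

We expand $\e^{-t\hat H'/\lambda}$ around the quadratic part of $\hat H'$. At each order in
$\lambda$, a connected Euclidean correlation function of $X$ is a finite sum of graphs. We fix
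the external momenta and frequencies, cut off smoothly the momenta below some $k_0>0$ on all
lines, and multiply each propagator by $k^{-\epsilon}$. The precise form of (iv) is the
following.
{\it For even $z\geq10$ and any $k_0>0$, every graph converges for large ${\rm Re}\,\epsilon$, and
its analytic continuation is regular at $\epsilon=0$.}

To prove this, we first describe the interactions. Put $s=z+2$. We assign dimension $0$ to $h$
and $\psi$, and dimension $1$ to $\tilde\pi$ and $\partial_i$. The densities of $T$, $\cE$ and $W$
then have dimensions $2$, $2$ and $s$, and the constraints have dimension at most $2$.
Iterating the constraints expresses $\psi$ and $\tilde\pi_\perp$ as sums of rooted trees, which we
call branches. Their leaves are $h$ and $p$, their vertices are local, and their lines are
instantaneous. A line leading from a constraint of dimension $d_0$ to a field of dimension $d$
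is homogeneous of degree $d-d_0$ in its momentum.

The inverse metric is also given by local expressions. For a covector $\alpha$,
\be
\label{inv}
\cG^{-1}(\alpha,\alpha)=\mathop{\rm ext}_{y}\left[2\alpha(v)-T(v-\cL_Uq)
+\int d^3x\sqrt\gamma\,\mu\cdot\delta_v\cC\right],\qquad
y=(\delta h,\delta p,\delta\psi,\delta\tilde\pi_\perp,U,\mu)\ ,
\ee
where $v$ is the variation of $q$ induced by the first four entries of $y$. The quadratic form
in $y$ has dimension $2$, if $U$ has dimension $-1$ and $\mu$ has dimension $0$ or $1$. At $X=0$ it is
invertible for $k\neq0$. Indeed, $\mu$ pairs nondegenerately with
$(\delta\psi,\delta\tilde\pi_\perp)$, and $T$ is positive in $(\delta h,\delta p,U)$. Expanding its
inverse in powers of the fields gives a chain of local vertices joined by instantaneous lines.
A line between components of dimensions $d$ and $d'$ has degree $d+d'-2$. By rotational
invariance, all instantaneous lines are rational in $\bm{k}$, with powers of $k^2$ as
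denominators.

The chain ends on $\eta\cdot\delta X$, on $\delta_vW$, or on $\cA(v)$. We assign dimensions $s$ and
$s-1$ to the $h$ and $p$ components of $\eta$. The first two kinds of end then have dimension $s$,
and we call them strong. The third has dimension $1$. Every interaction term of (\ref{Hp}) is
therefore a tree sitting at a single time, which we call a node. It is either a chain with two
ends, or a vertex of $\cE$, with branches attached. Its leaves $X$ and $\eta$ are contracted by
propagators, possibly within the same node.

Consider now these propagators. If $\cA$ and $\cE$ are omitted, the quadratic part of
(\ref{Hp}) is $\frac14(-\eta+4\Omega\xi)\eta$ for $\xi$ and its $\eta$, and likewise for $p$. Its right
ground state is the constant functional, so for $t\geq0$
\be
\label{prop}
\langle\xi(t)\xi(0)\rangle=\frac{\lambda}{4\Omega}\,\e^{-\Omega t},\qquad
\langle\eta(t)\xi(0)\rangle=\lambda\,\e^{-\Omega t},\qquad
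\langle\xi(t)\eta(0)\rangle=\langle\eta(t)\eta(0)\rangle=0\ .
\ee
At $t=0$ these hold in the order written. We denote them by $\Pi_0$. Between leaves of
dimensions $d$ and $d'$, $\Pi_0$ has degree $d+d'-s$ when $t$ is counted as $k^{-z}$.

The omitted quadratic terms have relative size $k^{-z-1}$ if they are linear in $\cA$, and at
most $k^{-2z}$ otherwise. The propagators of the oscillator are analytic in these small
parameters. We can thus write the exact propagator as $\Pi_0+\Pi_1+\Pi_2$, where $\Pi_1$ is the first
order in $\cA$. It is homogeneous, with degree lower by $z+1$, and equals $\e^{-k^zt}$ times a
polynomial in $t$ with coefficients rational in $\bm{k}$. The remainder $\Pi_2$ obeys a bound with
degree lower by $2z$. By (\ref{disp}), above the infrared cutoff all three parts decay
exponentially at a rate at least proportional to $k^z$. Each time derivative costs a factor of
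order $k^z$.

The first step of the proof is a decomposition into scales, as in \cite{Riv}. We fix a graph, an
ordering of its nodes and external points in time, one of the $\Pi_a$ for each propagator, and
one monomial at each vertex. On every line, instantaneous or not, we insert
$\sum_{j\geq0}\varrho(2^{-j}k/k_0)$. Here $\varrho$ is smooth and supported in $[\frac12,2]$, and the sum
over all integers $j$ equals one. The omission of $j<0$ is our infrared cutoff. We call $j$ the
scale of the line. At a given level $j\geq1$, lines of scale at least $j$ are hard and the others are
soft. Nodes are grouped into blocks by joining consecutive nodes whenever a hard propagator
crosses the time interval between them. Only blocks containing hard lines will be counted.

Choose as loop momenta those outside a spanning tree built from the highest scales downward.
Their integration gives a factor $2^3$ at each level for each independent hard loop. A line gives $2$ to
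the power of its degree at each level where it is hard. A vertex gives $2$ to the power of its
number of derivatives at each level where a hard line touches it. The integration over a time
interval gives $2^{-z}$ at each level where a hard propagator crosses it. For fixed scales and
$\epsilon=0$, the graph is therefore bounded by
\be
\label{bound}
{\rm const}\times\prod_{j\geq1}\ \prod_{{\rm blocks\ at\ level}\ j}2^{\deg({\rm block})}\ ,
\ee
where $\deg$ is the sum of these exponents over the block.

A hard line which lies on no hard loop carries a sum of soft and external momenta. Its scale
is then at most $j+j_0$, where $j_0$ depends only on the graph and the external momenta. Call a
level generic if no line has scale between $j$ and $j+j_0$. The number of non-generic levels is
bounded, so they only change the constant in (\ref{bound}). At generic levels every hard line
lies on a hard loop.

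The second step is to bound the degree at a generic level. Within a node, the vertices touched
by hard lines fall into clusters, connected by hard instantaneous lines. Let the weight $w$ of a
cluster be the sum of its numbers of derivatives, the degrees of its instantaneous lines, and
the dimensions of its hard leaves. By the degrees given above, $w$ is the total dimension of its
vertices, minus $2$ for each line of the chain and $d_0$ for each line of a branch inside it, minus the
dimensions of its soft legs. A hard branch vertex is thus compensated by the line that it feeds, if
that line is hard. The only leg of negative dimension is $U$, which occurs only along the chain. A
cluster has at most two soft chain legs, and at most one if it contains an end. Hence
\be
\label{weights}
w\leq\begin{cases}2s-2=s+z&\text{if the cluster contains two strong ends,}\\
s+1&\text{if it contains one,}\\
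4&\text{if it contains none.}\end{cases}
\ee
For a node $\nu$ with $m_\nu\geq1$ clusters, put $x_\nu=\sum(w-s)-z$, summed over them. The
two strong ends lie either in one cluster or in two, or at least one of them is absent from
the clusters. Checking these cases with (\ref{weights}) gives
\be
\label{node}
x_\nu\leq-(z-2)(m_\nu-1)\ ,
\ee
and the right-hand side is lowered by $z-1$ in the last case.

Let $\Gamma$ be a maximal set of nodes connected by hard propagators, with $V$ nodes, $I$ hard
propagators and $L\geq1$ hard loops. Its hard lines need not be connected, because two clusters of
one node are joined only through soft lines. Suppose that they form $c$ connected pieces, and put
$e=\sum_\nu(m_\nu-1)$. Each piece contains a loop, so $L\geq c$. The $V+e$ clusters link the $c$ pieces and
the $V$ nodes into a connected graph, so $e\geq c-1$. Finally, $I=L+V+e-c$. With $\Pi_0$ on all lines,
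\be
\label{deg}
\deg\Gamma=3L-sI+\sum w-z(V-1)=z+sc-(s-3)L+\sum_\nu x_\nu\ .
\ee
Each $\Pi_1$ or $\Pi_2$ lowers this by $z+1$ or $2z$.

Now consider the earliest node of $\Gamma$. If it is a chain, then by (\ref{Hp}) its right end is
$\cA$ or $\eta$. If this end is a hard $\eta$, it is contracted with a later node or with a field to its left.
By (\ref{prop}), that line cannot be $\Pi_0$. Hence either $\Gamma$ contains a $\Pi_1$ or a $\Pi_2$, or its
earliest node falls in the last case of (\ref{node}). In both events we gain at least $z-1$, and
(\ref{node}) and (\ref{deg}) give
\be
\label{main}
\deg\Gamma\leq4-(z-1)(L-c)-(z-5)(c-1)-(z-2)(e-c+1)\ .
\ee
All three differences in parentheses involving $L$, $c$ and $e$ are non-negative. For $z\geq10$ we
therefore have $\deg\Gamma\leq4$, and $\deg\Gamma\leq-1$ unless $L=1$. A block which contains $l\geq1$ such sets and
$l'$ other nodes or external points has degree at most $4l-z(l+l'-1)$. This is at most $-2$ when
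$l+l'\geq2$. Thus every block has degree at most $-1$, unless it consists of a single loop.

The third step is the sum over the scale of a single loop. The span of a loop is the run of nodes from
its first to its last. Let $j_*$ be the highest scale among the other lines which touch or cross the
span. We call the loop isolated if its lowest scale $j$ exceeds $j_*+j_0$. A loop which is not isolated
forms a block for at most $j_0$ levels, and again only changes the constant in (\ref{bound}).

If the spans of two distinct loops meet, each loop has a line, not belonging to the other, which
touches or crosses the span of the other. When one of them is isolated, the other therefore
cannot be. So isolated loops have disjoint spans, and changing the scale of one of them above its
threshold does not change which loops are isolated. We may fix the set of isolated loops and the
scales of all remaining lines, and sum over the scale $j$ of each isolated loop independently.

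If the degree $n$ of the loop is negative, this sum converges. Otherwise $0\leq n\leq4$. The loop then
contains no $\Pi_2$, since with one (\ref{node}) and (\ref{deg}) would give $n\leq3-z$. The time intervals in its
span are of order $2^{-zj}$. For our fixed ordering, the other lines and the external phases are smooth
in these intervals, and vary over times no shorter than of order $2^{-zj_*}$. We set the intervals to zero
in those factors. The error carries an extra factor $2^{-z(j-j_*)}$, and is summable because $z>4$.

The integration over the intervals now involves only the loop. It gives inverse powers of sums of
$z$-th powers of its momenta, and these sums are polynomials because $z$ is even. Let $\bm\ell$ be the
loop momentum, $\bm{k}_a$ the momenta entering the loop, and $I$ its number of propagators. Its contribution is
\be
\label{loop}
\int d^3\ell\;\hat\varrho(2^{-j}\bm\ell,2^{-j}\bm{k}_a)\,F(\bm\ell,\bm{k}_a)
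=2^{(n-I\epsilon)j}\,\Phi(2^{-j}\bm{k}_a)\ .
\ee
Here $\hat\varrho$ is the sum of the products of cutoff functions whose lowest scale is $j$. The function
$F$ is the product of the regulators and a homogeneous rational function of degree $n-3$. The
function $\Phi$ is smooth, since $\hat\varrho$ keeps every momentum in the loop away from zero.

When all momenta are reversed, $\hat\varrho$ and the regulators are unchanged, while the rational function
is multiplied by $(-1)^{n-3}$. Hence $\Phi(-\bm{k}_a)=(-1)^{n+1}\Phi(\bm{k}_a)$. The Taylor term $\Phi_r$ of
order $r$ therefore vanishes unless $n-r$ is odd, and in particular $\Phi_n=0$. The remainder beyond
order $n$ is summable over $j$. Each term with $r<n$ gives a geometric series starting at $j_1=j_*+j_0+1$,
\be
\label{geom}
\sum_{j\geq j_1}2^{(n-r-I\epsilon)j}\,\Phi_r(\bm{k}_a)
=\frac{2^{(n-r-I\epsilon)j_1}}{1-2^{n-r-I\epsilon}}\,\Phi_r(\bm{k}_a)\ ,
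\ee
which is regular at $\epsilon=0$. Since $\bm{k}_a=O(2^{j_*})$, the whole sum over $j$ is $O(2^{nj_*})$ there.
This is the bound obeyed by the same loop when it is not isolated.

After these sums, all but a bounded number of the levels up to the highest remaining scale
$j_{\max}$ contribute a factor of at most $2^{-1}$ to (\ref{bound}). The number of assignments of scales with
given $j_{\max}$ is polynomial in $j_{\max}$. The sum over them therefore converges, and it does so
uniformly for ${\rm Re}\,\epsilon$ above a small negative number, away from the poles of (\ref{geom}). For large
${\rm Re}\,\epsilon$ the original sum converges absolutely, because every loop contains a propagator. This
completes the proof of (iv).

With a momentum cutoff, the terms (\ref{geom}) would appear as power divergences. Analytic
regularization discards them, as dimensional regularization does, and the word ``finite'' is meant in
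this usual sense. There is no logarithmic divergence, and so no coupling runs.

We turn to cosmology, adding classical matter coupled minimally to $g_{\mu\nu}$. Take any solution of the
Einstein equations with a foliation whose leaves have $\sigma_{ij}=0$, $C_{ij}=0$ and $D_iK=0$. Set
\be
\chi_{ij}=0\ ,\qquad\theta=K\ ,\qquad u^\mu=Nn^\mu\ ,\qquad B^i=v=\mu=0\ .
\ee
Every term of (\ref{S0}) and (\ref{S1}) other than $R$ is then at least quadratic in quantities that
vanish. For $\delta_vW$ this holds because $W$ is quadratic in $C_{ij}$ and $\chi_{ij}$. Hence we have an exact
solution for every $M$. This covers the FRW universes of any spatial curvature. It also covers the
static spherically symmetric stars and the Schwarzschild exterior, whose static leaves are
conformally flat, and so proves (v).

Conversely, suppose that all fields are homogeneous and isotropic, with Hubble rate $H$. Then
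$\chi_{ij}$, $B^i$ and $C_{ij}$ vanish, and $S_1$ drops out. The equation of $\theta$ gives $\theta=K=3H$, and the
variation of the lapse in (\ref{ADM}) gives
\be
\frac{3}{\kappa^2}\left(H^2+\frac{\cR}{6}\right)=\rho_{\rm matter}\ .
\ee
The expansion history is thus the Einstein one. There is no dust arising as an integration constant,
in contrast with the projectable theory.

In summary, the action (\ref{S0}), (\ref{S1}) is local and covariant, has non-negative energy and
only transverse modes, reduces to General Relativity at low energies, and is ultraviolet finite
to all orders. Two features account for the finiteness. The constraints involve only the
coordinates $(\gamma,\chi)$, with at most two derivatives whatever the value of $z$, so a soft
instantaneous line that splits a node lowers the degree by $z-2$. Detailed balance then removes a further
$z-1$ from every hard subgraph, which leaves only single loops.

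Several questions are not settled here. We have not removed the infrared cutoff, and the
instantaneous lines are singular at small momentum. Property (i) concerns the classical
equations. The finite loop corrections need not preserve the Einstein form, since $S_1$ is not
invariant under reparametrizations of $\phi$. We have also not quantized matter. It would be
interesting to know whether a finite local theory with the Einstein limit exists without the
heavy partner.

\end{document}
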